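\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\unit}{^{(0)}}
\newcommand{\sidehat}{^{\wedge}}
\newcommand{\D}{\mcal{D}}
\newcommand{\HH}{\mcal{H}}
\newcommand{\KK}{\mcal{K}}
\newcommand{\CC}{\mcal{C}}
\newcommand{\OO}{\mcal{O}}

\title[The Spectrum of a Groupoid Crossed Product]
{The Spectrum of a Groupoid Crossed Product: An Elementary Proof}
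\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Goehle's description of the spectrum of a
groupoid crossed product. If $G$ has a $T_0$ orbit space and a
continuously varying stabilizer subgroupoid $S$, then induction gives a
homeomorphism of $(A\rtimes S)\sidehat/G$ onto $(A\rtimes G)\sidehat$.
The stabilizers need not be abelian. We realize induced representations
by integral operators with continuous kernels and recover the inducing
representation by evaluating at a unit. The argument does not use the
equivalence theorem, the disintegration theorem, the Mackey-Glimm
dichotomy or direct integrals. It also yields the corresponding
description of the primitive ideal space.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose $(A,G,\alpha)$ is a separable groupoid dynamical system, that the
stabilizer subgroupoid $S$ varies continuously, and that $G\unit/G$ is
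$T_0$. The main theorem of Goehle's thesis \cite[Section 6.3]{thesis}
says that, when the stabilizers are abelian, induction is a continuous
open map of $(A\rtimes S)\sidehat$ onto $(A\rtimes G)\sidehat$ whose
fibres are the $G$-orbits. Goehle removed the commutativity assumption in
\cite{goehle1} and \cite[Theorem 2.23]{goehle2}. The purpose of this
paper is to give a simpler proof of the theorem in this stronger form.

The existing proof has several layers. Induction is constructed from
Renault's equivalence and disintegration theorems \cite{mw}. Ramsay's
Mackey-Glimm dichotomy \cite{ramsay}, an exact sequence of crossed
products and a transfinite composition series reduce the classification
of irreducible representations to transitive groupoids, where the
equivalence theorem is applied again. To obtain the topology one builds a
continuous action of $G$ on $A\rtimes S$, passes to a model defined by a
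Borel cross section, and decomposes restricted representations as direct
integrals. Parts of the theorem have been revisited since. Ionescu and
Williams \cite{iw1,iw3} proved, using the equivalence theorem, that
induction from a stabilizer preserves irreducibility without any
hypothesis on the orbits. For groupoid algebras, see also
\cite[Theorem 5.35]{toolkit} and, when the isotropy is abelian,
\cite{vww}. The prototype for transformation groups is due to Glimm
\cite{glimm}.

Our proof uses none of these layers. It rests on the observation that
an induced representation acts on functions on $G_u=s\inv(u)$, and that
the vectors in the range of the convolution algebra are
\emph{continuous} functions. Integral inequalities for such vectors hold
pointwise, and so they can be evaluated at $u$. We use this three times:
to compute intertwining operators, to construct the inducing
representation, and to show that induction is open.

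Several of the ideas have a history. The function space is the classical
one of Mackey and Blattner \cite{blattner}; a version for groupoids
appears in \cite{thesis,goehle2}. Evaluating a continuous density at the
identity is the method of {\O}rsted's proof of the imprimitivity theorem
for groups \cite{orsted}, which goes back to Poulsen. The sections
$[y',y]$ of Section \ref{sec:orbits} are the left inner products from the
equivalence theorem \cite{mrw,mw}, although we use only their defining
formula. The category argument in Lemma \ref{lem:orbit} is of the kind
found in \cite{effros} and \cite[Theorem 2.2]{mrw}. Finally, the plan of
deducing openness from restriction to $A\rtimes S$ is the one Goehle
follows. The contribution here is to adapt {\O}rsted's method to groupoid
dynamical systems, with enough pointwise control that the topology comes
along with it.

As for prerequisites, we use the spectral theorem, the Baire category
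theorem, Fubini's theorem, and the basic facts about $C^*$-bundles and
covariant representations of groups found in \cite{crossed}. Section
\ref{sec:prelim} fixes notation. In Section \ref{sec:induction} we build
the induced representations, and in Section \ref{sec:equiv} we determine
their intertwining operators. Section \ref{sec:orbits} shows that every
irreducible representation is induced when $G\unit/G$ is $T_0$. The
topology is treated in Section \ref{sec:spectrum}, where the main result
appears as Theorem \ref{thm:main}.

\section{Groupoid Dynamical Systems}
\label{sec:prelim}

In this section we recall the crossed product, rewrite its operations in
terms of kernels, and record two standard lemmas.

Throughout, $G$ is a second countable, locally compact Hausdorff groupoid
with Haar system $\{\lambda^u\}$, so that $r$ and $s$ are open. We write
$G_u=s\inv(u)$, $G^u=r\inv(u)$, $S_u=G_u\cap G^u$ and $S=\bigcup_u S_u$.
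The image $\lambda_u$ of $\lambda^u$ under inversion has support $G_u$,
and right translation by $\gamma$ carries $\lambda_{r(\gamma)}$ to
$\lambda_{s(\gamma)}$. We let $A$ be a separable $C_0(G\unit)$-algebra
with upper-semicontinuous bundle $\mcal{A}$, and we let the isomorphisms
$\alpha_\gamma:A(s(\gamma))\to A(r(\gamma))$ define a continuous action
of $G$ on $\mcal{A}$. The space $\D=\Gamma_c(G,r^*\mcal{A})$ is a
$*$-algebra under
\[
f*g(\gamma)=\int f(\eta)\alpha_\eta(g(\eta\inv\gamma))\,
d\lambda^{r(\gamma)}(\eta),\qquad
f^*(\gamma)=\alpha_\gamma(f(\gamma\inv)^*).
\]
The norm $\|f\|_I$ is the supremum of the integrals of
$\gamma\mapsto\|f(\gamma)\|$ against all $\lambda^u$ and $\lambda_u$. As
in \cite[Section 4]{mw}, the crossed product $A\rtimes G$ is the
completion of $\D$ for the supremum of the norms in all $I$-norm
decreasing $*$-representations. It is separable. Representations are
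always nondegenerate and act on separable Hilbert spaces.

\begin{remark}
In \cite{thesis} the supremum is taken over covariant representations of
$(A,G,\alpha)$ and is then shown, by disintegration, to equal the norm
above. We work only with the norm above.
\end{remark}

From \cite[Appendix C]{crossed} we recall that each fibre of a
$C^*$-bundle inherits its norm topology, that uniform limits of
continuous sections are continuous, and that a space of $C_0$-sections
which is fibrewise dense and closed under multiplication by scalar
$C_0$-functions is dense. The last fact implies that restriction of
$C_0$-sections to a closed set is a homomorphism with dense range, hence
a quotient map. Multiplying by a cutoff function, we obtain the
\emph{extension property}: a continuous, compactly supported section over
a closed subset of $G$ extends to an element of $\D$ which has the same
supremum norm and is supported in any prescribed neighborhood of the
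original support.

We call a map into a space of compactly supported sections
\emph{continuous} if it is continuous for the supremum norm and, locally,
its values are supported in a fixed compact set. Such a map can be
integrated over a compact set as a Banach space valued function.

For $f\in\D$ and $\gamma,\zeta\in G_u$ define
\[
k_f(\gamma,\zeta)=\alpha_\gamma\inv(f(\gamma\zeta\inv))\in A(u).
\]
The definitions give, for $x\in G^u$,
\begin{equation}
\label{eq:kernel}
\begin{gathered}
k_{f*g}(\gamma,\zeta)=\int k_f(\gamma,\eta)k_g(\eta,\zeta)\,
d\lambda_u(\eta),\\
k_{f^*}(\gamma,\zeta)=k_f(\zeta,\gamma)^*,\qquad
k_f(\gamma x,\zeta x)=\alpha_x\inv(k_f(\gamma,\zeta)).
\end{gathered}
\end{equation}
Put $Z_u=C_c(G_u,A(u))$ and $f_\gamma=k_f(\gamma,\cdot)\in Z_u$. The map
$\gamma\mapsto f_\gamma$ is continuous on $G_u$. The extension property
for $G^{r(\gamma)}$ shows that
\begin{equation}
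\label{eq:rows}
\{f_\gamma:f\in\D\}=Z_u\qquad\text{for each $\gamma\in G_u$.}
\end{equation}

Given a continuous function $\phi$ on $G\unit$ and $f\in\D$, we write
$\phi f$ for $(\phi\circ r)f$.

\begin{lemma}
\label{lem:M}
Suppose $L$ is a representation of $A\rtimes G$. There is a unique
representation $M$ of the bounded Borel functions on $G\unit$, given by a
spectral measure, such that $M(\phi)L(f)=L(\phi f)$ for
$\phi\in C_0(G\unit)$ and $f\in\D$. An operator intertwining two
representations of $A\rtimes G$ also intertwines the corresponding
representations $M$.
\end{lemma}

\begin{proof}
We have $(\phi g)^**f=g^**(\overline{\phi}f)$. Thus, with
$\psi=(\|\phi\|_\infty^2-|\phi|^2)^{1/2}$,
\[
\Bigl\|\sum L(\phi f_i)h_i\Bigr\|^2+\Bigl\|\sum L(\psi f_i)h_i\Bigr\|^2
=\|\phi\|_\infty^2\Bigl\|\sum L(f_i)h_i\Bigr\|^2 .
\]
So the formula defines a nondegenerate representation of $C_0(G\unit)$,
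which is respected by intertwining operators. Now apply the spectral
theorem.
\end{proof}

Next, fix a left Haar measure $dt=d\beta^u(t)$ on each $S_u$. Its modular
function $\Delta$ satisfies
\[
\int\phi(tt')\,dt=\Delta(t')\inv\int\phi(t)\,dt,\qquad
\int\phi(t\inv)\Delta(t)\inv\,dt=\int\phi(t)\,dt ,
\]
and $\Delta(\gamma\inv t\gamma)=\Delta(t)$, because isomorphisms of
locally compact groups preserve modular functions. Readers interested
only in abelian stabilizers may take $\Delta=1$.

For a function $c$ on $G_u$ let $c^\flat(\gamma)=\int c(\gamma t)\,dt$.
This depends only on $r(\gamma)$, so we also regard $c^\flat$ as a
function on $G\unit$ which vanishes off the orbit of $u$. If
$c\in C_c(G_u)$ then $c^\flat$ is continuous on $G_u$. On $G\unit$ it is
bounded and Borel, being continuous on the compact set $r(\supp c)$ and
zero elsewhere. Choose $c_n\in C_c(G_u)^+$ with no common zero and with
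$c_n,c_n^\flat\leq2^{-n}$. Then
$e=\sum c_n/\sum c_n^\flat$ is continuous and strictly positive on $G_u$,
and satisfies $e^\flat=1$ there. We fix such a function for each $u$.

\begin{lemma}
\label{lem:weil}
Suppose $\Psi$ is a Borel function on $G_u$ with
$\Psi(\gamma t)=\Delta(t)\Psi(\gamma)$ for $t\in S_u$, and that
$c\geq0$ is Borel. Then
\begin{equation}
\label{eq:weil1}
\int c\,\Psi\,d\lambda_u=\int c^\flat e\,\Psi\,d\lambda_u .
\end{equation}
If instead $\Psi$ is Borel on $G_u\times G_u$ and
$\Psi(\gamma t,\zeta t)=\Delta(t)\Psi(\gamma,\zeta)$, then
\begin{equation}
\label{eq:weil2}
\iint e(\gamma)\Psi(\gamma,\zeta)\,d\lambda_u(\gamma)\,d\lambda_u(\zeta)
=\iint e(\zeta)\Psi(\gamma,\zeta)\,d\lambda_u(\gamma)\,d\lambda_u(\zeta).
\end{equation}
In each case we assume that $\Psi\geq0$ or that one side converges
absolutely.
\end{lemma}

\begin{proof}
Let $m$ be $\lambda_u$ or $\lambda_u\times\lambda_u$. It is invariant
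under right translation by $S_u$. For Borel $c,c'\geq0$, the
substitutions $x\mapsto xt\inv$ and $t\mapsto t\inv$ give
\[
\iint c(x)c'(xt)\Psi(x)\,dt\,dm(x)=\iint c(xt)c'(x)\Psi(x)\,dt\,dm(x).
\]
Take $c'=e$ for \eqref{eq:weil1}. For \eqref{eq:weil2} take
$c(\gamma,\zeta)=e(\gamma)$ and $c'(\gamma,\zeta)=e(\zeta)$.
\end{proof}

\section{Induction}
\label{sec:induction}

We now construct induced representations on spaces of functions and
check that they agree with those of \cite{thesis}.

A \emph{covariant pair at $u$} is a pair $R=(\pi,U)$ consisting of a
representation $\pi$ of $A(u)$ and a strongly continuous unitary
representation $U$ of $S_u$, on the same space $H$, such that
$U_t\pi(a)U_t^*=\pi(\alpha_t(a))$. If $b$ is a continuous, compactly
supported section over $G$, $S$ or $S_u$, we put
\[
R(b)=\int\pi(b(t))U_t\,\Delta(t)^{-1/2}\,d\beta^u(t).
\]
These operators act nondegenerately on $H$. For $\gamma\in G_u$ the
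conjugate $\gamma\cdot R$ is the covariant pair at $r(\gamma)$ given by
\begin{equation}
\label{eq:action}
\gamma\cdot R=(\pi\circ\alpha_\gamma\inv,\;t\mapsto U_{\gamma\inv t\gamma}).
\end{equation}
The representation $\Ind R$ acts on the Hausdorff completion of
$\D\odot H$ according to
\begin{equation}
\label{eq:rieffel}
(g\otimes h,g'\otimes h')=(R(g'^**g)h,h'),\qquad
\Ind R(f)(g\otimes h)=(f*g)\otimes h .
\end{equation}
These are the formulas of \cite[Section 6.1]{thesis} for $\Ind_S^G$,
after the substitution $g(\gamma)=\alpha_\gamma(z(\gamma))$. We do not
assume that they define a representation; this will follow from
Proposition \ref{prop:T}.

\begin{definition}
Given a covariant pair $R$ at $u$, let $\HH_R$ be the space of Borel
functions $\xi:G_u\to H$, modulo $\lambda_u$-null functions, such that
\begin{equation}
\label{eq:equivariant}
\xi(\gamma t)=\Delta(t)^{1/2}U_t^*\xi(\gamma)\qquad
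(\gamma\in G_u,\ t\in S_u)
\end{equation}
and $\|\xi\|^2=\int e(\gamma)\|\xi(\gamma)\|^2\,d\lambda_u(\gamma)$ is
finite. For $y\in Z_u$ and $f\in\D$ put
\[
E_y\xi=\int\pi(y(\zeta))\xi(\zeta)\,d\lambda_u(\zeta),\qquad
(L^R(f)\xi)(\gamma)=E_{f_\gamma}\xi .
\]
\end{definition}

The space $\HH_R$ is closed in $L^2(G_u,e\lambda_u;H)$, since the set on
which a sequence satisfying \eqref{eq:equivariant} converges is
$S_u$-invariant. Because $e$ is bounded below on compact sets,
$E_y:\HH_R\to H$ is bounded, and $L^R(f)\xi$ is a continuous function.
Furthermore,
\begin{equation}
\label{eq:separate}
\text{if $E_y\xi=0$ for all $y\in Z_u$, then $\xi=0$.}
\end{equation}
Indeed, taking $y=ca$ with $c\in C_c(G_u)$ shows that $\pi(a)\xi=0$
almost everywhere for each $a\in A(u)$, and $A(u)$ is separable.

\begin{prop}
\label{prop:model}
Suppose $R$ is a covariant pair at $u$. Then $L^R$ extends to a
representation of $A\rtimes G$ on $\HH_R$. The associated operator
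$M(\phi)$ is multiplication by $\phi\circ r$, and
\begin{equation}
\label{eq:density}
(M(c^\flat)\xi,\xi)=\int c(\gamma)\|\xi(\gamma)\|^2\,d\lambda_u(\gamma)
\qquad(c\in C_c(G_u)^+,\ \xi\in\HH_R).
\end{equation}
\end{prop}

\begin{proof}
By the last identity in \eqref{eq:kernel}, $L^R(f)\xi$ satisfies
\eqref{eq:equivariant}. The integral of $\|k_f\|$ in either variable is
at most $\|f\|_I$. The Cauchy-Schwarz inequality and \eqref{eq:weil2}
therefore give
\begin{align*}
\|L^R(f)\xi\|^2
&\leq\|f\|_I\iint e(\gamma)\|k_f(\gamma,\zeta)\|\|\xi(\zeta)\|^2\,
d\lambda_u(\zeta)\,d\lambda_u(\gamma)\\
&=\|f\|_I\iint e(\zeta)\|k_f(\gamma,\zeta)\|\|\xi(\zeta)\|^2\,
d\lambda_u(\gamma)\,d\lambda_u(\zeta)\leq\|f\|_I^2\|\xi\|^2 .
\end{align*}
The same estimate allows us to apply \eqref{eq:weil2} to
$\Psi(\gamma,\zeta)=(\pi(k_f(\gamma,\zeta))\xi(\zeta),\xi'(\gamma))$,
which yields $L^R(f)^*=L^R(f^*)$. Multiplicativity follows from
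\eqref{eq:kernel} and Fubini's theorem. If $L^R(f)\xi=0$ for all $f$,
then these continuous functions vanish at $u$, so $\xi=0$ by
\eqref{eq:rows} and \eqref{eq:separate}. Hence $L^R$ is nondegenerate.
The description of $M$ follows from
$(\phi f)_\gamma=\phi(r(\gamma))f_\gamma$, and \eqref{eq:density} is a
case of \eqref{eq:weil1}.
\end{proof}

Let $\CC_R$ be the span of the vectors $L^R(f)\xi$ with $f\in\D$ and
$\xi\in\HH_R$. It is a dense subspace of $\HH_R$ consisting of continuous
functions, and we always use the continuous representative. For $g\in\D$
define a bounded operator $T_g:H\to\HH_R$ by
\[
T_g^*\xi=(L^R(g^*)\xi)(u).
\]

\begin{prop}
\label{prop:T}
Suppose $R$ is a covariant pair at $u$. Then the following hold.
\begin{enumerate}
\item The ranges of the $T_g$ span a dense subspace of $\HH_R$, and
\[
L^R(f)T_g=T_{f*g},\qquad T_{g'}^*T_g=R(g'^**g).
\]
Thus $g\otimes h\mapsto T_gh$ is a unitary equivalence of $\Ind R$ with
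$L^R$.
\item For each $\gamma\in G_u$ the subspace
$\{\xi(\gamma):\xi\in\CC_R\}$ is dense in $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Part \textbf{(a)}: By \eqref{eq:rows} the $T_g^*$ are exactly the
operators $E_y$, so density follows from \eqref{eq:separate}. The
identity $T_{f*g}^*=T_g^*L^R(f^*)$ is immediate from the definition.

Next we compute $T_gh$. Put $z(\gamma)=k_g(\gamma,u)$ and
\[
\xi_0(\gamma)=\int\Delta(t)^{-1/2}U_t\,\pi(z(\gamma t))h\,dt .
\]
This function is continuous, satisfies \eqref{eq:equivariant}, and
vanishes off $(\supp z)S_u$. Applying \eqref{eq:weil1} with
$c\in C_c(G_u)^+$ such that $c^\flat\geq1$ on $\supp z$ shows that
$\xi_0\in\HH_R$. For $\xi\in\HH_R$ we have
\begin{align*}
(\xi,\xi_0)
&=\iint e(\gamma)\Delta(t)\inv(\xi(\gamma t),\pi(z(\gamma t))h)\,dt\,
d\lambda_u(\gamma)\\
&=\int(\xi(\gamma),\pi(z(\gamma))h)\,d\lambda_u(\gamma)=(T_g^*\xi,h),
\end{align*}
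where we used right invariance and
$\int e(\gamma t\inv)\Delta(t)\inv dt=1$. Hence $T_gh=\xi_0$ is
continuous and $(T_gh)(u)=R(g)h$. It follows that
\[
T_{g'}^*T_gh=(L^R(g'^*)T_gh)(u)=(T_{g'^**g}h)(u)=R(g'^**g)h .
\]

Part \textbf{(b)}: By \eqref{eq:rows} the subspace is spanned by the
ranges of the $E_y$, that is, of the $T_g^*$. If $h$ is orthogonal to it
then $R(g)h=(T_gh)(u)=0$ for all $g\in\D$. The extension property and
the nondegeneracy of $R$ imply $h=0$.
\end{proof}

\section{Equivalent Representations}
\label{sec:equiv}

In this section we show that every operator intertwining two induced
representations acts pointwise. No hypothesis on the orbits or on the
stabilizers is needed.

\begin{theorem}
\label{thm:intertwine}
Suppose $R_1$ and $R_2$ are covariant pairs at the same unit $u$. A
bounded operator $X:\HH_{R_1}\to\HH_{R_2}$ intertwines $L^{R_1}$ and
$L^{R_2}$ if and only if $(X\xi)(\gamma)=X_0\xi(\gamma)$ for an operator
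$X_0$ intertwining $R_1$ and $R_2$. The operator $X_0$ is unique.
\end{theorem}

\begin{proof}
Each $X_0$ clearly gives an intertwining operator, and uniqueness follows
from Proposition \ref{prop:T}(b). Conversely, suppose $X$ intertwines
$L^{R_1}$ and $L^{R_2}$. Then $X\CC_{R_1}\subset\CC_{R_2}$. By Lemma
\ref{lem:M}, $X$ intertwines the operators $M((c^\flat)^{1/2})$, so
\eqref{eq:density} gives
\[
\int c(\gamma)\|(X\xi)(\gamma)\|^2\,d\lambda_u(\gamma)
\leq\|X\|^2\int c(\gamma)\|\xi(\gamma)\|^2\,d\lambda_u(\gamma)
\qquad(c\in C_c(G_u)^+).
\]
If $\xi\in\CC_{R_1}$ then $\xi$ and $X\xi$ are continuous, and we
conclude that $\|(X\xi)(u)\|\leq\|X\|\|\xi(u)\|$. By Proposition
\ref{prop:T}(b) there is a bounded operator $X_0$ with
$X_0\xi(u)=(X\xi)(u)$ for $\xi\in\CC_{R_1}$. In view of \eqref{eq:rows}
this says that
\[
X_0E_y=E_yX\qquad\text{for all $y\in Z_u$.}
\]
Taking $y=f_\gamma$ shows that $(X\xi)(\gamma)=X_0\xi(\gamma)$ for all
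$\gamma\in G_u$ and $\xi\in\CC_{R_1}$. By density, the same formula
describes $X$ on $\HH_{R_1}$. Finally, $X_0$ intertwines the
representations of $A(u)$ because $E_{ay}=\pi_i(a)E_y$, and it
intertwines those of $S_u$ by \eqref{eq:equivariant} at $\gamma=u$.
\end{proof}

\begin{corr}
\label{cor:equiv}
Suppose $R$ and $R'$ are nonzero covariant pairs at $u$ and $v$,
respectively. Then $L^R$ is irreducible if and only if $R$ is.
Furthermore, $L^R$ and $L^{R'}$ are equivalent if and only if $R'$ is
equivalent to $\gamma\cdot R$ for some $\gamma\in G_u\cap G^v$.
\end{corr}

\begin{proof}
The correspondence in Theorem \ref{thm:intertwine} respects products and
adjoints. This proves the first statement, and shows that two pairs at
the same unit are equivalent exactly when their induced representations
are.

Next, let $\gamma\in G_u\cap G^v$. For $\xi\in\HH_R$ and $\eta\in G_v$
put $\xi'(\eta)=\xi(\eta\gamma)$ and $e'(\eta)=e(\eta\gamma)$. Then
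$\xi'$ satisfies \eqref{eq:equivariant} for $\gamma\cdot R$. By
uniqueness of Haar measure, $(e')^\flat$ is a constant $\omega>0$ on
$G_v$. Right invariance and \eqref{eq:weil1} give
\[
\|\xi\|^2=\int e'(\eta)\|\xi'(\eta)\|^2\,d\lambda_v(\eta)
=\omega\|\xi'\|^2 .
\]
Thus $\xi\mapsto\omega^{1/2}\xi'$ is a unitary from $\HH_R$ onto
$\HH_{\gamma\cdot R}$. It intertwines $L^R$ and $L^{\gamma\cdot R}$ by
the last identity in \eqref{eq:kernel}.

It remains to observe that the spectral measure of $L^R$ is concentrated
on the $\sigma$-compact set $r(G_u)$. So, by Lemma \ref{lem:M}, $L^R$ and
$L^{R'}$ can be equivalent only if $u$ and $v$ lie in the same orbit.
\end{proof}

\section{Stabilizers and $T_0$ Orbits}
\label{sec:orbits}

The goal of this section is the following theorem. This is the only place
where the $T_0$ hypothesis enters.

\begin{theorem}
\label{thm:onto}
Suppose $G\unit/G$ is $T_0$. Then every irreducible representation of
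$A\rtimes G$ is equivalent to $L^R$ for some irreducible covariant pair
$R$.
\end{theorem}

Until the proof is complete we assume that $G\unit/G$ is $T_0$, and we
fix an irreducible representation $L$ on $\KK$, with $M$ as in Lemma
\ref{lem:M}. The plan is to show that $L$ satisfies an identity like
\eqref{eq:density} and then to read off $R$ from the integrand. First we
locate the orbit.

\begin{lemma}
\label{lem:orbit}
There is an orbit $O\subset G\unit$ such that $M(1_O)=1$. Furthermore, if
$u\in O$, then every sequence in $F=\overline{O}$ which converges to a
point of $O$ has a subsequence of the form $r(\zeta_n)$, where $\zeta_n$
is a convergent sequence in $G_u$.
\end{lemma}

\begin{proof}
Let $V\subset G\unit$ be open and invariant. If $\phi\in C_c(V)$ and
$f\in\D$, then $r$ maps the support of $(\phi f)^*$ into a compact subset
of $V$. Hence $L(f^*)M(\overline{\phi})=L((\phi f)^*)$ has range in
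$M(1_V)\KK$. Since $M(C_c(V))\KK$ is dense in $M(1_V)\KK$, this subspace
is invariant under $L$. Therefore $M(1_V)$ is $0$ or $1$.

Let $V_n$ be the saturations of the sets in a countable basis for
$G\unit$. Let $Y_n$ be whichever of $V_n$ and its complement satisfies
$M(1_{Y_n})=1$, and put $O=\bigcap Y_n$. Then $M(1_O)=1$, so $O$ is a
nonempty invariant $G_\delta$ set. Since $G\unit/G$ is $T_0$, the $V_n$
separate orbits, and $O$ is a single orbit.

The closure $F$ is invariant because $r$ and $s$ are open. Since $O$ is a
dense $G_\delta$ in $F$, the set $F\setminus O$ is meager in $F$. As
$G_u$ is $\sigma$-compact, the Baire category theorem provides a compact
$K\subset G_u$ such that $r(K)$ contains a nonempty relatively open
subset $N$ of $F$. Now suppose $v_n\in F$ and $v_n\to v\in O$. Choose
$\gamma$ with $s(\gamma)=v$ and $r(\gamma)\in N$. Since $s$ is open, we
may pass to a subsequence and find $\gamma_n\to\gamma$ with
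$s(\gamma_n)=v_n$. Eventually $r(\gamma_n)\in N$, so that
$r(\gamma_n)=r(\kappa_n)$ with $\kappa_n\in K$. Pass to a subsequence
along which $\kappa_n$ converges, and let
$\zeta_n=\gamma_n\inv\kappa_n$.
\end{proof}

Fix $O$, $F$ and $u$ as in the lemma, and write $G|_F=r\inv(F)$ and
$G|_O=r\inv(O)$. We next note that $L$ only sees $G|_F$. Suppose
$f\in\D$ vanishes on $G|_F$. Choose $\phi_n\in C_c(G\unit\setminus F)$
with $0\leq\phi_n\leq1$ and $\phi_n=1$ on the compact set
$r(\{\gamma:\|f(\gamma)\|\geq1/n\})$. Then $\phi_nf\to f$ in the
$I$-norm, while $L(\phi_nf)=M(\phi_n)L(f)=0$. Thus $L(f)=0$. By the
extension property we may therefore regard $L$ as a linear map on
$\Gamma_c(G|_F,r^*\mcal{A})$. On the sections supported in a fixed
compact set, this map is bounded for the supremum norm.

For $y,y'\in Z_u$ define a section $[y',y]$ over $G|_F$ by
\begin{equation}
\label{eq:bracket}
[y',y](\gamma\zeta\inv)
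=\alpha_\gamma\Bigl(\int\alpha_t\bigl(y'(\gamma t)^*y(\zeta t)\bigr)\,dt
\Bigr)\qquad(\gamma,\zeta\in G_u),
\end{equation}
and let $[y',y]=0$ off $G|_O$. The element $\gamma\zeta\inv$ determines
$(\gamma,\zeta)$ up to simultaneous right translation by $S_u$, so
\eqref{eq:bracket} is well defined by left invariance of $dt$. The
section vanishes off the compact subset $(\supp y')(\supp y)\inv$ of
$G|_O$, and
\begin{equation}
\label{eq:bound}
\|[y',y]\|_\infty\leq\beta^u(S_u\cap K\inv K)\,\|y'\|_\infty\|y\|_\infty
\qquad\text{if $\supp y\subset K$, $K$ compact.}
\end{equation}

\begin{lemma}
\label{lem:key}
The section $[y',y]$ is continuous on $G|_F$. For $f,g\in\D$ and
$c\in C_c(G_u)$,
\begin{equation}
\label{eq:key}
\int c(\eta)L([g_\eta,f_\eta])\,d\lambda_u(\eta)=L(g)^*M(c^\flat)L(f).
\end{equation}
\end{lemma}

\begin{proof}
The section is zero near each point outside $G|_O$. Suppose $x_n\to x$ in
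$G|_F$ with $x\in G|_O$. By Lemma \ref{lem:orbit}, every subsequence has
a further subsequence along which $s(x_n)=r(\zeta_n)$ with
$\zeta_n\to\zeta$ in $G_u$. Then $x_n=\gamma_n\zeta_n\inv$, where
$\gamma_n=x_n\zeta_n\to x\zeta$. The integral in \eqref{eq:bracket} is a
continuous $A(u)$-valued function of $(\gamma,\zeta)$ and the action is
continuous, so $[y',y](x_n)\to[y',y](x)$ along this subsequence. This
proves continuity. The same argument shows that $c^\flat$ is continuous
on $F$. Choose $\phi\in C_c(G\unit)$ agreeing with $c^\flat$ on $F$, and
note that $M(\phi)=M(c^\flat)$.

By \eqref{eq:bound} the map $\eta\mapsto[g_\eta,f_\eta]$ is continuous.
Hence \eqref{eq:key} follows by applying $L$ to the identity
\[
\int c(\eta)[g_\eta,f_\eta]\,d\lambda_u(\eta)=\bigl(g^**(\phi f)\bigr)|_{G|_F},
\]
which we now verify. Both sides vanish off $G|_O$, since $\phi$ vanishes
on the invariant set $F\setminus O$. Evaluate the left side at
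$\gamma\zeta\inv$ and apply $\alpha_\gamma\inv$. Using \eqref{eq:kernel}
and then replacing $\eta$ by $\eta t$, we obtain
\[
\iint c(\eta)k_g(\eta t\inv,\gamma)^*k_f(\eta t\inv,\zeta)\,dt\,
d\lambda_u(\eta)
=\int c^\flat(\eta)k_g(\eta,\gamma)^*k_f(\eta,\zeta)\,d\lambda_u(\eta).
\]
The last expression is $k_{g^**(\phi f)}(\gamma,\zeta)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
Define a sesquilinear form on $Z_u\odot\KK$ by
\[
(y\otimes h,y'\otimes h')_0=(L([y',y])h,h').
\]
Given finitely many $f_i\in\D$ and $h_i\in\KK$, put
\[
\xi=\sum L(f_i)h_i,\qquad
\tilde\xi(\eta)=\sum(f_i)_\eta\otimes h_i\quad(\eta\in G_u).
\]
Lemma \ref{lem:key} says that
\begin{equation}
\label{eq:density2}
\int c(\eta)\,(\tilde\xi(\eta),\tilde\xi(\eta))_0\,d\lambda_u(\eta)
=(M(c^\flat)\xi,\xi).
\end{equation}
The right side is nonnegative for all $c\in C_c(G_u)^+$ and the integrand
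is continuous. Therefore $(\tilde\xi(u),\tilde\xi(u))_0\geq0$. By
\eqref{eq:rows} every element of $Z_u\odot\KK$ has the form
$\tilde\xi(u)$, so the form is positive. Let $H$ be the Hausdorff
completion. By \eqref{eq:bound}, for each compact $K\subset G_u$ there is
a constant $C_K$ such that
\begin{equation}
\label{eq:bound2}
\|y\otimes h\|\leq C_K\|y\|_\infty\|h\|\qquad\text{if $\supp y\subset K$.}
\end{equation}
In particular $H$ is separable and $\tilde\xi:G_u\to H$ is continuous.

Next we define $R$. For $a\in A(u)$ and $t\in S_u$, let
$(t\cdot y)(\zeta)=\alpha_t(y(\zeta t))$ and
\[
\pi(a)(y\otimes h)=ay\otimes h,\qquad
U_t(y\otimes h)=\Delta(t)^{1/2}(t\cdot y)\otimes h .
\]
From \eqref{eq:bracket} we read off
\[
[y',ay]=[a^*y',y],\qquad
[t\cdot y',t\cdot y]=\Delta(t)\inv[y',y].
\]
The first identity holds for $a$ in the unitization of $A(u)$. Applying
it to $a$ and to $(\|a\|^2-a^*a)^{1/2}$, as in Lemma \ref{lem:M}, shows
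that $\pi$ is a bounded $*$-homomorphism. The second shows that $U$ is a
unitary representation. By \eqref{eq:bound2}, $\pi$ is nondegenerate and
$U$ is strongly continuous. Since $t\cdot(ay)=\alpha_t(a)(t\cdot y)$,
the pair $R=(\pi,U)$ is covariant.

By \eqref{eq:kernel} we have $f_{\eta t}=t\inv\cdot f_\eta$, so
$\tilde\xi$ satisfies \eqref{eq:equivariant}. Let $c$ increase to $e$
along a sequence in \eqref{eq:density2}. Then $c^\flat$ increases to
$1_O$, and we obtain $\|\tilde\xi\|=\|\xi\|$. Thus
$\xi\mapsto\tilde\xi$ is well defined and extends to an isometry
$W:\KK\to\HH_R$. Also by \eqref{eq:kernel},
\[
(g*f)_\gamma=\int k_g(\gamma,\eta)f_\eta\,d\lambda_u(\eta).
\]
Applying the map $y\mapsto y\otimes h$ gives $WL(g)=L^R(g)W$.

Finally, $WW^*$ commutes with $L^R$, so by Theorem \ref{thm:intertwine}
it is given pointwise by an operator $P$ on $H$. It fixes each of the
continuous functions $\tilde\xi$, so $P\tilde\xi(u)=\tilde\xi(u)$. These
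vectors are dense in $H$. Hence $P=1$ and $W$ is unitary. The pair $R$ is
irreducible by Corollary \ref{cor:equiv}.
\end{proof}

\section{The Spectrum}
\label{sec:spectrum}

From now on we assume that the stabilizers vary continuously.
Equivalently, $S$ has a Haar system \cite[Lemma 1.3]{renault}, which is
what is needed to form $A\rtimes S$. We take $\{\beta^u\}$ to be this
Haar system.

Our results apply to $S$ in place of $G$, and its orbit space $G\unit$ is
Hausdorff. In this case $\lambda_u$ becomes $\Delta\inv\beta^u$, and
$\xi\mapsto\xi(u)$ is a unitary from $\HH_R$ onto $H$ which carries
$L^R(b)$ to $R(b)$. Thus each covariant pair $R$ defines a representation
$b\mapsto R(b)$ of $A\rtimes S$. Section \ref{sec:equiv} and Theorem
\ref{thm:onto} then identify $(A\rtimes S)\sidehat$ with the set of
equivalence classes of irreducible covariant pairs, taken over all units.
The groupoid $G$ acts on this set by \eqref{eq:action}; this is the
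action used in \cite[Section 6.3]{thesis}. By Proposition \ref{prop:T}
and Corollary \ref{cor:equiv}, we have a well defined map
\[
\Phi:(A\rtimes S)\sidehat\to(A\rtimes G)\sidehat,\qquad
\Phi(R)=\Ind_S^GR\cong L^R,
\]
whose nonempty fibres are exactly the $G$-orbits.

For an element $d$ of a $C^*$-algebra, let $\OO_d$ be the set of classes
of irreducible representations that do not vanish on $d$. The open
subsets of the spectrum are precisely the unions of such sets.

\begin{prop}
\label{prop:cts}
The map $\Phi$ is continuous.
\end{prop}

\begin{proof}
For $f,g,g'\in\D$ put $P_{g,g'}(f)=(g'^**f*g)|_S$. By Proposition
\ref{prop:T},
\begin{equation}
\label{eq:P}
R(P_{g,g'}(f))=T_{g'}^*L^R(f)T_g ,
\end{equation}
and $\|T_g\|^2=\|R(g^**g)\|\leq\|(g^**g)|_S\|_{A\rtimes S}$. Taking the
supremum over irreducible $R$ shows that $P_{g,g'}$ extends to a bounded
linear map $A\rtimes G\to A\rtimes S$, for which \eqref{eq:P} still
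holds. The ranges of the $T_g$ span a dense subspace of $\HH_R$.
Therefore $\Phi\inv(\OO_d)=\bigcup_{g,g'}\OO_{P_{g,g'}(d)}$ for every
$d\in A\rtimes G$.
\end{proof}

\subsection{Restricting Representations}

Openness comes from a similar family of maps in the other direction. We
call $(A,G,\alpha)$ \emph{EH-regular} if every primitive ideal of
$A\rtimes G$ is the kernel of $L^R$ for some irreducible covariant pair
$R$. By Theorem \ref{thm:onto} this holds when $G\unit/G$ is $T_0$.

\begin{prop}
\label{prop:open}
Suppose $(A,G,\alpha)$ is EH-regular and $V\subset(A\rtimes S)\sidehat$
is open. Then $G\cdot V=\Phi\inv(V')$ for some open set
$V'\subset(A\rtimes G)\sidehat$.
\end{prop}

\begin{proof}
For $b\in\Gamma_c(S,r^*\mcal{A})$ and $f\in\D$ define
\[
(b\cdot f)(\gamma)=\int b(t)\alpha_t(f(t\inv\gamma))\,
d\beta^{r(\gamma)}(t).
\]
The integrand is a uniform limit, with supports in a fixed compact set,
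of sums of sections $\phi(\gamma)\psi(t)a(r(\gamma))$ with
$\phi\in C_c(G)$, $\psi\in C_c(S)$ and $a\in A$. Since $\{\beta^u\}$ is a
Haar system, it follows that $b\cdot f\in\D$.

Let $R$ be an irreducible covariant pair at $u$, let $\xi\in\HH_R$, and
put $\xi'=L^R(f)\xi$. For $\gamma\in G_u$ we have
$(b\cdot f)_\gamma=\int\alpha_\gamma\inv(b(t))f_{t\inv\gamma}\,
d\beta^{r(\gamma)}(t)$. Furthermore, \eqref{eq:equivariant} gives
$\xi'(t\inv\gamma)=\Delta(t)^{-1/2}U_{\gamma\inv t\gamma}\xi'(\gamma)$.
Hence
\begin{equation}
\label{eq:restrict}
(L^R(b\cdot f)\xi)(\gamma)
=\int\pi(\alpha_\gamma\inv(b(t)))\xi'(t\inv\gamma)\,d\beta^{r(\gamma)}(t)
=(\gamma\cdot R)(b)\,\xi'(\gamma).
\end{equation}
In particular $\|L^R(b\cdot f)\|\leq\|b\|\|f\|$, where the norms are
those of $A\rtimes S$ and $A\rtimes G$. By EH-regularity
$\|b\cdot f\|\leq\|b\|\|f\|$, so $b\mapsto b\cdot f$ extends to a bounded
linear map $A\rtimes S\to A\rtimes G$.

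Now let $b\in A\rtimes S$ be the limit of a sequence
$b_n\in\Gamma_c(S,r^*\mcal{A})$. By \eqref{eq:restrict} the functions
$\gamma\mapsto(\gamma\cdot R)(b_n)\xi'(\gamma)$ are continuous, and
\[
\|(\gamma\cdot R)(b_n-b)\xi'(\gamma)\|\leq\|b_n-b\|\|\xi'(\gamma)\| .
\]
Thus they converge both locally uniformly and in $\HH_R$. It follows that
$\gamma\mapsto(\gamma\cdot R)(b)\xi'(\gamma)$ is continuous and
represents $L^R(b\cdot f)\xi$. So $L^R(b\cdot f)=0$ for all $f\in\D$ if
and only if $(\gamma\cdot R)(b)\xi'(\gamma)=0$ for all $\gamma\in G_u$
and $\xi'\in\CC_R$. By Proposition \ref{prop:T}(b), this happens exactly
when $(\gamma\cdot R)(b)=0$ for all $\gamma\in G_u$. In other words,
\[
G\cdot\OO_b=\Phi\inv\Bigl(\bigcup_{f\in\D}\OO_{b\cdot f}\Bigr).
\]
Since $V$ is a union of sets $\OO_b$, the result follows.
\end{proof}

\subsection{The Main Result}

It remains to assemble the pieces.

\begin{theorem}
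\label{thm:main}
Suppose $(A,G,\alpha)$ is a separable dynamical system, that the
stabilizers of $G$ vary continuously, and that $G\unit/G$ is $T_0$. Then
$\Phi(R)=\Ind_S^GR$ is a continuous, open surjection from
$(A\rtimes S)\sidehat$ onto $(A\rtimes G)\sidehat$, and it factors to a
homeomorphism of $(A\rtimes S)\sidehat/G$ onto $(A\rtimes G)\sidehat$.
\end{theorem}

\begin{proof}
The map is surjective by Theorem \ref{thm:onto} and continuous by
Proposition \ref{prop:cts}. Its fibres are the orbits by Corollary
\ref{cor:equiv}. If $V$ is open and $V'$ is as in Proposition
\ref{prop:open}, then $\Phi(V)=\Phi(G\cdot V)=V'$, so $\Phi$ is open. A
continuous open surjection is a quotient map, which gives the last
assertion.
\end{proof}

The same two propositions describe the primitive ideal space when the
orbit space is not $T_0$. For a space $X$, let $X^{T_0}$ be the quotient
in which points with the same closure are identified.

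\begin{corr}
\label{cor:prim}
Suppose $(A,G,\alpha)$ is separable and EH-regular, and that the
stabilizers of $G$ vary continuously. Then $R\mapsto\ker\Ind_S^GR$ is
continuous and open, and it factors to a homeomorphism of
$((A\rtimes S)\sidehat/G)^{T_0}$ onto $\Prim(A\rtimes G)$.
\end{corr}

\begin{proof}
The map factors to a surjection
$(A\rtimes S)\sidehat/G\to\Prim(A\rtimes G)$. Recall that the topology on
$(A\rtimes G)\sidehat$ is pulled back from $\Prim(A\rtimes G)$. So, by
Propositions \ref{prop:cts} and \ref{prop:open}, the open subsets of
$(A\rtimes S)\sidehat/G$ are exactly the inverse images of open sets.
Since $\Prim(A\rtimes G)$ is $T_0$, two orbits have the same image if and
only if they have the same closure, and the resulting bijection is a
homeomorphism. Openness of the original map follows as in Theorem
\ref{thm:main}.
\end{proof}

\begin{remark}
When $A=C_0(G\unit)$ and the stabilizers are abelian, Corollary
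\ref{cor:prim} is the identification of $\Prim C^*(G)$ with
$(\widehat{S}/G)^{T_0}$ from \cite[Section 7.1]{thesis}. For groupoid
algebras, EH-regularity holds whenever $G$ is amenable, by a theorem of
Ionescu and Williams \cite{iw2}. That theorem is not used in any of the
proofs above.
\end{remark}

\end{document}
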